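\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newenvironment{demo}{\noindent\textit{Proof.}~}{\hfill\textrm{QED}\par\medskip}

\begin{document}

\title[Lagrangian decomposition by eigenvectors]{Lagrangian decomposition is an eigenvector decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slupinski and Stanton proved that if the quartic covariant of a vector $A$ in a special symplectic representation is a nonzero square, then $A$ is uniquely a sum of two zeros of the quadratic covariant $\mu$. We give a simpler proof of their theorem, including its converse and the formulae for the summands, over any field of characteristic not $2$ or $3$. We split $A$ into eigenvectors of the operator $\mu(A)$. These are zeros of $\mu$ because $\mu(A)$ commutes with itself. The Mathews identity on which the original proof rests is not needed.
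\end{abstract}

\maketitle

\section{Introduction}

A complex binary cubic with distinct roots is a sum of two cubes, and a generic complex three form in six dimensions is a sum of two decomposable forms \cite[Proposition 1]{Hi}. Slupinski and Stanton \cite{SS} showed that these are instances of one theorem about special symplectic representations (SSRs). An SSR is a symplectic representation $(V,\omega)$ of a Lie algebra $\mathfrak m$, with an equivariant quadratic map $\mu:V\rightarrow\mathfrak m$ subject to one identity (Definition \ref{ssr}). Writing $\Psi(A)=\mu(A)\cdot A$ and $Q(A)=\frac32\omega(A,\Psi(A))$, their result is the following.

\begin{maintheo}
Let $A$ be a vector in an SSR.

\noindent(a) A decomposition
$$
A=B+C,\qquad \mu(B)=\mu(C)=0,\qquad \omega(B,C)\neq0
$$
exists if and only if $Q(A)$ is a nonzero square in the ground field.

\noindent(b) The decomposition is unique up to the order of the summands. The scalar $q=-3\omega(B,C)$ is a square root of $Q(A)$, and
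\begin{equation}\label{formula}
B=\frac12\Bigl(A+\frac1q\Psi(A)\Bigr),\qquad
C=\frac12\Bigl(A-\frac1q\Psi(A)\Bigr).
\end{equation}
\end{maintheo}

\noindent As in \cite{SS}, we call this a \emph{Lagrangian decomposition} of $A$. Versions of the theorem are known in several neighbouring settings:
\begin{itemize}
\item for Freudenthal triple systems, by Ferrar \cite[\S3]{Fe} and Helenius \cite[Lemma 24]{He};
\item for secant lines of complex Freudenthal varieties, by Kaji and Yasukura \cite{KY};
\item for Freudenthal's construction in characteristic zero, as one of the lifting laws of Pollack \cite{Po}.
\end{itemize}

The main step is to show that $\mu$ vanishes on the vectors \eqref{formula}. In their settings, Hitchin and Helenius obtain existence from a normal form and a dense group orbit. The proof in \cite{SS} needs no group, and it is the shortest we know that covers all SSRs. It first establishes the Mathews identity
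$$
\mu(\Psi(A))=-Q(A)\mu(A),
$$
which has degree six in $A$. From this it computes $\mu$ on the plane spanned by $A$ and $\Psi(A)$. Existence and uniqueness are then deduced by locating the zeros of $\mu$ in that plane \cite[4.1--4.4]{SS}.

Our proof dispenses with these three steps, and replaces them by one observation. Suppose $A=B+C$, where $B$ and $C$ are eigenvectors of $\mu(A)$ with opposite nonzero eigenvalues. In the expansion of $\mu(B+C)$, the terms $\mu(B)$ and $\mu(C)$ are then the components of nonzero weight for ${\rm ad}\,\mu(A)$. But $\mu(A)$ has weight zero, so they vanish. It remains to see that each side of (a) provides such eigenvectors, and in each case this takes a single substitution in the defining identity of an SSR.

Those two substitutions occur in \cite{SS}, and it is shown there, as a consequence of the theorem, that the summands are eigenvectors of $\mu(A)$ \cite[Theorem 4.12]{SS}. The contribution of this note is to prove the reverse implication by weights and to base the whole theorem on it. Remark \ref{credit} gives more detailed attributions.

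Section 2 contains the definitions. The complete proof is Section 3.1, and it quotes no other result. We then treat the case where $Q(A)$ is not a square, and recover the Mathews identities at generic vectors as a corollary.

\medskip
{\it The ground field is denoted by $k$, and its characteristic is neither $2$ nor $3$.}

\section{Special symplectic representations}

\subsection{Definition and background}

We use the definition and normalisations of \cite{SS}.

\begin{defi}\label{ssr}
An SSR $(\mathfrak m,V,\omega,B_\mu)$ consists of a symplectic vector space $(V,\omega)$, a Lie algebra $\mathfrak m$ acting faithfully on $V$ by elements of $\mathfrak{sp}(V,\omega)$, and a symmetric bilinear map $B_\mu:V\times V\rightarrow\mathfrak m$. For $m\in\mathfrak m$ and $X,Y,Z\in V$ one requires
\begin{gather}
[m,B_\mu(X,Y)]=B_\mu(m\cdot X,Y)+B_\mu(X,m\cdot Y),\label{equiv}\\
\begin{split}
2B_\mu(X,Y)\cdot Z&-2B_\mu(X,Z)\cdot Y\\
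&=2\omega(Y,Z)X-\omega(X,Y)Z+\omega(X,Z)Y.
\end{split}\label{axiom}
\end{gather}
\end{defi}

In terms of the triple product $2B_\mu(X,Y)\cdot Z$, these are essentially the axioms of the symplectic triple systems of Yamaguti and Asano \cite{YA}.

\subsection{Symplectic covariants}

The quadratic, cubic and quartic covariants are
$$
\mu(A)=B_\mu(A,A),\qquad \Psi(A)=\mu(A)\cdot A,\qquad
Q(A)=\tfrac32\,\omega(A,\Psi(A)).
$$
We need \eqref{axiom} only for triples of the form $(X,X,Y)$, where it reads
\begin{equation}\label{special}
\mu(X)\cdot Y-B_\mu(X,Y)\cdot X=\tfrac32\,\omega(X,Y)X.
\end{equation}

\section{Lagrangian decomposition}

In this section we fix an SSR $(\mathfrak m,V,\omega,B_\mu)$ and a vector $A\in V$, and we put $T=\mu(A)$. Thus $\Psi(A)=T\cdot A$.

\subsection{Decomposition into eigenvectors}

\begin{lem}\label{weights}
Suppose that, for some $q\in k^*$ and $B,C\in V$,
\begin{equation}\label{eigen}
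A=B+C,\qquad T\cdot B=qB,\qquad T\cdot C=-qC.
\end{equation}
Then

\noindent(i) $\mu(B)=\mu(C)=0$;

\noindent(ii) $B$ and $C$ are given by \eqref{formula}, and $Q(A)=-3q\,\omega(B,C)$.
\end{lem}

\begin{demo}
(i): By \eqref{equiv}, the three terms on the right of
$$
T=\mu(B)+2B_\mu(B,C)+\mu(C)
$$
lie in the eigenspaces of ${\rm ad}\,T$ for the distinct eigenvalues $2q$, $0$, $-2q$. Their sum lies in the eigenspace for $0$, since $[T,T]=0$. Eigenspaces for distinct eigenvalues are independent, so $\mu(B)=\mu(C)=0$.

\noindent(ii): We have $B+C=A$ and $q(B-C)=T\cdot A=\Psi(A)$. This gives \eqref{formula}, and also $Q(A)=\frac32q\,\omega(B+C,B-C)=-3q\,\omega(B,C)$.
\end{demo}

\begin{theo}\label{main}
(i) If $Q(A)=q^2$ with $q\in k^*$, then \eqref{formula} is a Lagrangian decomposition of $A$, and $-3\omega(B,C)=q$.

\noindent(ii) If $A=B+C$ is a Lagrangian decomposition and $q=-3\omega(B,C)$, then $Q(A)=q^2\neq0$, and $B$ and $C$ are given by \eqref{formula}.
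\end{theo}

\begin{demo}
(i): By \eqref{equiv}, $2B_\mu(A,T\cdot A)=[T,T]=0$. So \eqref{special} with $X=A$ and $Y=T\cdot A$ reads
$$
T\cdot(T\cdot A)=Q(A)A=q^2A.
$$
Hence $B=\frac12(A+q^{-1}T\cdot A)$ and $C=\frac12(A-q^{-1}T\cdot A)$ satisfy \eqref{eigen}. By the lemma, $\mu(B)=\mu(C)=0$ and $-3\omega(B,C)=Q(A)/q=q\neq0$.

\noindent(ii): Here $q\neq0$ and $T=2B_\mu(B,C)$. So \eqref{special} with $X=B$ and $Y=C$ reads $T\cdot B=qB$. Exchanging $B$ and $C$ gives $T\cdot C=-qC$. Thus \eqref{eigen} holds, and the lemma gives \eqref{formula} and $Q(A)=q^2$.
\end{demo}

A nonzero square has exactly two square roots $\pm q$, and replacing $q$ by $-q$ exchanges the two vectors \eqref{formula}. So the decomposition is unique up to order, and the theorem of the introduction is proved in full.

\begin{rema}\label{credit}
The derivation of $T\cdot(T\cdot A)=Q(A)A$ is taken from the proof of \cite[Proposition 4.1]{SS}, where it is a step towards the Mathews identity. Up to normalisation, this relation is equivalent to the diagonal case of the defining identity of a Freudenthal triple system. The substitution in part (ii) appears in the proof of \cite[Lemma 4.3]{SS}. Obtaining uniqueness by reading $B-C$ off the cubic covariant is the method of \cite[Lemma 24]{He}, which parallels \cite[Lemma 3.6]{Fe}. That an equivariant bilinear map adds weights is standard. The point of Lemma \ref{weights}(i) is to take weights with respect to $\mu(A)$ itself, so that no torus or normal form has to be found.
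\end{rema}

\begin{ex}
In the SSR of binary cubics, with the conventions of \cite{SS1}, let $A=x^3+3xy^2$. Then $T$ acts as $2(y\partial_x+x\partial_y)$. The components of $A$ in the eigenspaces of this operator are
$$
B=\tfrac12(x+y)^3,\qquad C=\tfrac12(x-y)^3,
$$
with eigenvalues $6$ and $-6$. Both are multiples of cubes, $\omega(B,C)=-2$ and $Q(A)=36$.
\end{ex}

\subsection{Quadratic extensions}

The companion statement for nonsquares \cite[Theorem 4.7]{SS} follows by conjugation. Let $\lambda\in k^*$ be a nonsquare, and put $k'=k(\sqrt\lambda)$ and $V'=V\otimes_kk'$. We keep the names $\omega$ and $\mu$ after extending scalars, and denote Galois conjugation by a bar.

\begin{cor}
We have $Q(A)\in\lambda{k^*}^2$ if and only if $A=B+\overline B$ for some $B\in V'$ with $\mu(B)=0$ and $\omega(B,\overline B)\neq0$. In that case $q=-3\omega(B,\overline B)$ is a square root of $Q(A)$ and $B=\frac12(A+\frac1q\Psi(A))$, so $B$ is unique up to conjugation.
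\end{cor}

\begin{demo}
The elements of $\lambda{k^*}^2$ are the squares of the nonzero $q\in k'$ with $\bar q=-q$. If $Q(A)=q^2$ for such a $q$, the two vectors \eqref{formula} are conjugate, and we apply Theorem \ref{main}(i) over $k'$. Conversely, given $B$, we have $\mu(\overline B)=\overline{\mu(B)}=0$, and $q=-3\omega(B,\overline B)$ satisfies $\bar q=-q$. Theorem \ref{main}(ii) over $k'$ gives the remaining assertions.
\end{demo}

\subsection{Symplectic relations}

The following identities are proved for all $A$ in \cite[Proposition 4.1]{SS}, in preparation for the decomposition theorem. At generic vectors they can now be read off from it.

\begin{cor}
If $Q(A)\neq0$, then
$$
\mu(\Psi(A))=-Q(A)\mu(A),\quad \Psi(\Psi(A))=-Q(A)^2A,\quad Q(\Psi(A))=Q(A)^3.
$$
\end{cor}

\begin{demo}
After extending scalars, $A$ has a Lagrangian decomposition $B+C$. Put $q=-3\omega(B,C)$, $B'=qB$ and $C'=-qC$. Then $\Psi(A)=B'+C'$ is a Lagrangian decomposition with $-3\omega(B',C')=-q^3$. Hence $\mu(\Psi(A))=2B_\mu(B',C')=-q^2\mu(A)$. By Theorem \ref{main}(ii) applied to $\Psi(A)$, we also have $\Psi(\Psi(A))=-q^3(B'-C')=-q^4A$ and $Q(\Psi(A))=q^6$.
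\end{demo}

\begin{thebibliography}{9}

\bibitem{Fe} J.~C. Ferrar, \emph{Strictly regular elements in Freudenthal triple systems}, Trans. Amer. Math. Soc. \textbf{174} (1972), 313--331.

\bibitem{He} F.~W. Helenius, \emph{Freudenthal triple systems by root system methods}, arXiv:1005.1275.

\bibitem{Hi} N.~Hitchin, \emph{The geometry of three-forms in six and seven dimensions}, arXiv:math/0010054.

\bibitem{KY} H.~Kaji and O.~Yasukura, \emph{Projective geometry of Freudenthal's varieties of certain type}, Michigan Math. J. \textbf{52} (2004), 515--542.

\bibitem{Po} A.~Pollack, \emph{Lifting laws and arithmetic invariant theory}, arXiv:1609.08273.

\bibitem{SS1} M.~J. Slupinski and R.~J. Stanton, \emph{The special symplectic structure of binary cubics}, arXiv:0906.4309.

\bibitem{SS} M.~J. Slupinski and R.~J. Stanton, \emph{The geometry of special symplectic representations}, arXiv:1210.4738.

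\bibitem{YA} K.~Yamaguti and H.~Asano, \emph{On the Freudenthal's construction of exceptional Lie algebras}, Proc. Japan Acad. \textbf{51} (1975), 253--258.

\end{thebibliography}

\end{document}
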